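\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\\}
\def\RR{{\mathbb R}}
\def\CP{{\mathbb{CP}}}
\def\dbar{\overline{\partial}}
\def\D{{\mathcal D}}
\def\Lich{{\mathcal L}}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{On Hermitian Ricci Flows\\ and Einstein $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h$ be a Hermitian metric on a compact complex surface $(M,J)$. We show that the Ricci flow starting at $h$ remains Hermitian if and only if $h$ is K\"ahler, or is homothetic to the Page or Chen--LeBrun--Weber metric, or is a K\"ahler metric of Calabi type with its orientation reversed. The same list results if one only assumes that the Ricci tensor and its Laplacian are $J$-invariant. This extends LeBrun's classification of Einstein, Hermitian $4$-manifolds to metrics that need not be Einstein.
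\end{abstract}

\section{Introduction}

A Riemannian metric is {\em Einstein} if its Ricci tensor $r$ is a constant multiple of the metric. These are the metrics that Hamilton's Ricci flow \cite{ham}
$$\frac{\partial h}{\partial t}=-2r$$
changes only by rescaling. On a compact complex manifold the flow preserves the K\"ahler condition, but it usually destroys the Hermitian condition $h=h(J\cdot,J\cdot)$. For this reason, the flows used in non-K\"ahler geometry \cite{st,tw} are built from the Chern connection instead.

Some non-K\"ahler metrics on complex surfaces do remain Hermitian. Two examples are the Page metric \cite{page} on $\CP_2\#\overline{\CP}_2$ and the Chen--LeBrun--Weber metric \cite{clw} on $\CP_2\#2\overline{\CP}_2$, both of which are Einstein. Further examples live on the ruled surfaces ${\mathbb P}({\mathcal O}\oplus L)$, where $L\to\Sigma$ is a line bundle of non-zero degree over a compact Riemann surface. Calabi's ansatz \cite{calabi} equips such a surface with K\"ahler metrics given, away from the two distinguished sections, by
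\begin{equation}\label{calabi}
g=u\,g_\Sigma+\frac{du^2}{\Theta(u)}+\Theta(u)\,\eta^2,\qquad d\eta=\omega_\Sigma .
\end{equation}
Here $g_\Sigma$ has constant curvature, $u>0$ is a moment map for the circle action, and $\eta$ is a connection form. The Hermitian metric $h=u^{-2}g$ again has the form (\ref{calabi}), with $1/u$ in place of $u$. It is therefore K\"ahler for the complex structure $\check J$ obtained by reversing $J$ along the fibers; cf.\ \cite{acg}. We will call $h$ a {\em reversed Calabi metric}. Our main result is that there are no other examples.

\begin{main}\label{flow}
Let $h$ be a Hermitian metric on a compact connected complex surface $(M,J)$, and let $h_t$ be the Ricci flow with $h_0=h$. Then $h_t$ is Hermitian with respect to $J$ for all $t$ if and only if
\begin{itemize}
\item $(M,J,h)$ is K\"ahler; or
\item $M\approx\CP_2\#\overline{\CP}_2$, and $h$ is homothetic to the Page metric; or
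\item $M\approx\CP_2\#2\overline{\CP}_2$, and $h$ is homothetic to the Chen--LeBrun--Weber metric; or
\item $(M,J)$ is a ruled surface, and $h$ is a reversed Calabi metric.
\end{itemize}
In every other case, $h_t(J\cdot,J\cdot)-h_t$ is not even $o(t^2)$ as $t\to0$.
\end{main}

No reversed Calabi metric is Einstein, since the ruled surfaces in question carry no K\"ahler--Einstein metrics. The Einstein case of Theorem \ref{flow} is thus the following result of LeBrun \cite{leb}, which we use and do not reprove.

\begin{prop}[LeBrun]\label{lebrun}
A Hermitian, Einstein metric on a compact complex surface is K\"ahler--Einstein, or is homothetic to the Page metric or to the Chen--LeBrun--Weber metric.
\end{prop}

Proposition \ref{lebrun} has since been extended in several ways. Wu \cite{wu}, LeBrun \cite{lebdet}, and Catino--Dameno \cite{cd} replaced the Hermitian hypothesis by conditions on the eigenvalues of the self-dual Weyl curvature $W_+$. Li \cite{li} treated non-compact Ricci-flat metrics of finite energy. LeBrun also studied Bach-flat K\"ahler metrics \cite{lebbach}, and Hermitian metrics with $J$-invariant Ricci tensor and constant scalar curvature \cite{lebem}. The last class is the closest to ours, but we will make no assumption about the scalar curvature.

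We will deduce Theorem \ref{flow} from a statement about a single metric.

\begin{main}\label{static}
Let $h$ be a smooth Hermitian metric on a compact connected complex surface $(M,J)$, with Levi-Civita connection $D$ and Ricci tensor $r$. If $r$ and $D^*Dr$ are both $J$-invariant, then $h$ is one of the metrics listed in Theorem \ref{flow}.
\end{main}

Recall that a {\em Killing potential} on a K\"ahler manifold is a real function $u$ with $J$-invariant Hessian. Equivalently, $\nabla u$ is holomorphic, or $J\nabla u$ is Killing. If $u>0$ is a Killing potential for any K\"ahler metric $g$, then $u^{-2}g$ has $J$-invariant Ricci tensor. This gives an infinite-dimensional family of non-K\"ahler metrics, already on $\CP_2$. Hence the hypothesis on $D^*Dr$ cannot be omitted, and the order $t^2$ in Theorem \ref{flow} is optimal. Nor may $J$ be allowed to vary with time: every $U(2)$-invariant metric on $\CP_2$ is Hermitian for some complex structure, and the flow preserves $U(2)$-invariance.

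Our starting point is a consequence of the Riemannian Goldberg--Sachs theorem \cite{ag}.

\begin{prop}[Apostolov--Gauduchon]\label{gs}
A compact Hermitian surface with $J$-invariant Ricci tensor is locally conformally K\"ahler.
\end{prop}

In \S\ref{potentials} we show that $h=u^{-2}g$ globally, and that the scalar curvatures of $g$ and $h$ determine two further Killing potentials. If these are affine functions of $u$, then $h$ is Einstein or reversed Calabi (\S\ref{one}). Otherwise $M$ is toric, and we show that its moment polygon would have to be a quadrilateral with no parallel sides, which is impossible (\S\ref{two}).

\section{Killing potentials}\label{potentials}

From now on, $h$ satisfies the hypotheses of Theorem \ref{static}. We will use standard facts about a non-constant Killing potential. It is a Morse--Bott function, its critical components are complex submanifolds, and its indices are even. On a compact manifold, its level sets are connected \cite{atiyah}.

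\begin{lem}\label{global}
We have $h=u^{-2}g$, where $g$ is a K\"ahler metric on $(M,J)$ and $u>0$ is a Killing potential for $g$.
\end{lem}
\begin{proof}
By Proposition \ref{gs}, $h=u^{-2}g$ on the universal cover, with $g$ K\"ahler. Let $\nabla$ and $\Delta=\mathrm{tr}\,\nabla^2$ refer to $g$. Then
\begin{equation}\label{ricci}
r=r_g+2u^{-1}\nabla^2u+\left(u^{-1}\Delta u-3u^{-2}|\nabla u|^2\right)g ,
\end{equation}
so $u$ is a Killing potential. The field $\xi=J\nabla u$ is Killing for both $g$ and $h$, and hence is complete. A deck transformation multiplies $u$, $g$ and $\xi$ by $\mu$, $\mu^2$ and $\mu^{-1}$, for some constant $\mu>0$. Suppose that $\mu\neq1$ for some deck transformation. Then $d\log u$ descends to a closed, non-exact $1$-form on $M$.

If $\xi$ vanished along a curve, its flow would be periodic, because an isometry is determined by its derivative at a fixed point. This is impossible, since $\xi$ and $\mu^{-1}\xi$ would then have the same least period. The zeros of $d\log u$ are therefore non-degenerate, and have even index. Its Novikov complex \cite{farber} thus has no generator in degree $1$. Since the Novikov homology of a non-zero class vanishes in degree $0$, there is no zero of index $0$. The same applies to $-d\log u$. Hence, at every zero, the two complex eigenvalues $a,b$ of $\nabla^2u$ satisfy $ab<0$.

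We now use the localization argument of \cite{bv}. Let $\omega$ be the K\"ahler form of $g$, and put $\eta=g(\xi,\cdot)/|\xi|^2$ where $\xi\neq0$. Since $\xi\lrcorner\, d\eta=0$, we have $d\eta\wedge d\eta=0$ and $d\eta\wedge\omega=du\wedge\eta\wedge d\eta$. The $3$-form
$$\Xi=2u^{-3}\eta\wedge\omega+u^{-2}\eta\wedge d\eta$$
descends to the complement of the zeros in $M$, and
$$d\Xi=-6u^{-4}du\wedge\eta\wedge\omega=-6\,d\mu_h .$$
The integral of $\Xi$ over a shrinking sphere about a zero tends to $4\pi^2/(u^2ab)$. Stokes' theorem now gives $6\,\mathrm{Vol}(M,h)=\sum 4\pi^2/(u^2ab)\leq0$, a contradiction. So $u$ and $g$ descend to $M$.
\end{proof}

If $u$ is constant, then $h$ is K\"ahler. We therefore assume that $u$ is non-constant, with range $[u_0,u_1]$, and set
$$V=\nabla u,\qquad \xi=JV,\qquad \Theta=|V|^2,\qquad H=\nabla V .$$
The set $\{V\neq0\}$ is connected and dense. A smooth function on this set which is constant on each regular level of $u$ has the form $F(u)$, with $F$ smooth on $(u_0,u_1)$. To see this, restrict it to the integral curves of $V/\Theta$.

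Let $s$ and $s_h$ be the scalar curvatures of $g$ and $h$, and let $\Phi$ be the trace-free Ricci endomorphism of $h$. By (\ref{ricci}),
$$\Phi=u^2r_g+2uH-\tfrac14(u^2s+2u\Delta u)I,\qquad s_h=u^2s-12v,$$
where
$$v=\Theta-\tfrac12u\Delta u .$$
Every Killing potential $f$ satisfies $r_g(\nabla f)=-\frac12\nabla\Delta f$. If $[V,\nabla f]=0$, we therefore have
\begin{equation}\label{phif}
\Phi\nabla f=-\tfrac12u^2\nabla\Delta f+u\nabla\big(g(V,\nabla f)\big)-\tfrac14(u^2s+2u\Delta u)\nabla f .
\end{equation}
In particular,
\begin{equation}\label{phiv}
\Phi V=u\nabla v-\tfrac14u^2s\,V .
\end{equation}
Similarly, $\dv H=\frac12\nabla\Delta u$ and $\dv r_g=\frac12\nabla s$ give $\dv(\Phi/u)=\frac14(u\nabla s-sV)$, that is,
\begin{equation}\label{div}
\dv\Phi=u^{-1}\Phi V+\tfrac14u\,(u\nabla s-sV).
\end{equation}

We regard $TM$ as a complex vector bundle, with Hermitian product $\langle X,Y\rangle=g(X,Y)+ig(X,JY)$, and write $Y^*=\langle\cdot,Y\rangle$. Where $V\neq0$, let $\D$ be the complex line orthogonal to $V$. The endomorphism $\Phi$ is complex linear, self-adjoint and trace-free, so $\Phi^2=m^2I$ for a smooth function $m^2$.

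\begin{lem}\label{parallel}
For all $Y\in\D$,
\begin{equation}\label{par}
\nabla_Y\Phi=\frac1{2u}\,[\,YV^*-VY^*,\Phi\,].
\end{equation}
In particular, $m^2$ is a function of $u$.
\end{lem}
\begin{proof}
Identify $2$-forms with skew endomorphisms. Then $\Lambda^+$ commutes with $\Lambda^-$, and composition identifies $\Lambda^+\otimes\Lambda^-$ with the trace-free symmetric endomorphisms. The $J$-invariant ones correspond to $J\otimes\Lambda^-$. Thus $\Phi=J{\mathcal E}$, with ${\mathcal E}$ a section of $\Lambda^-$.

On endomorphisms, $D_Y=\nabla_Y+[C_Y,\cdot\,]$, where
$$C_Y=-u^{-1}\big(g(V,\cdot)Y-g(Y,\cdot)V\big).$$
Hence $D_YJ=0$ if $Y$ is a complex multiple of $V$, while $Y\mapsto D_YJ$ maps $\D$ isomorphically onto $J^\perp\subset\Lambda^+$.

The K\"ahler form of $g$ is $h$-harmonic and is an eigenform of $W_+$. By the Weitzenb\"ock formula, $D^*D(u^2J)$ is therefore a multiple of $J$. Since $D_VJ=0$, so is $D^*DJ$. The component of $D^*D(J{\mathcal E})$ in $J^\perp\otimes\Lambda^-$ is consequently
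$$-2\,(D_YJ)(D_Y{\mathcal E})-2\,(D_{JY}J)(D_{JY}{\mathcal E}),$$
where $Y\in\D$ is an $h$-unit vector. This component vanishes by hypothesis, so $D_Y{\mathcal E}=0$ for all $Y\in\D$.

For such $Y$, the $\Lambda^-$ component of $C_Y$ is $-(YV^*-VY^*)/2u$, and (\ref{par}) follows. Finally, $m^2$ is annihilated by $\D$ and by $\xi$, which together span the tangent spaces of the regular levels.
\end{proof}

Write $\dbar_Y=\frac12(\nabla_Y+J\nabla_{JY})$. For a real function $f$, we have $\dbar_Yf=\frac12\langle\nabla f,Y\rangle$. Set $\Lich f=\dbar\nabla f$, so that $\Lich f=0$ exactly when $f$ is a Killing potential.

\begin{lem}\label{identity}
The two scalar curvatures satisfy $\Lich(us_h)=u^3\Lich s$.
\end{lem}
\begin{proof}
It suffices to work where $V\neq0$. For $Y\in\D$, the part of (\ref{par}) that is antilinear in $Y$ reads
$$\dbar_Y\Phi=-\frac1{2u}[VY^*,\Phi].$$
Choose a unitary frame with $e_1=V/|V|$, and put $p=\langle\Phi e_1,e_1\rangle$. Then
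$$(\dbar_{e_2}\Phi)V=-\frac{\langle\Phi V,e_2\rangle}{2u}V,\qquad (\dbar_{e_2}\Phi)e_2=\frac{pV+\Phi V}{2u}.$$
Since $\dv\Phi=2\sum_j(\dbar_{e_j}\Phi)e_j$, equation (\ref{div}) determines $(\dbar_{e_1}\Phi)e_1$. As $V$ is holomorphic, we find that, for every tangent vector $Y$,
$$\dbar_Y(\Phi V)=-\frac1{2u}\langle\Phi V,Y\rangle V+\frac u8\langle V,Y\rangle\,(u\nabla s-sV).$$
Substituting (\ref{phiv}) into both sides gives
$$\Lich(uv)=\tfrac14u^2\big(\dbar s\otimes V+\dbar u\otimes\nabla s\big)+\tfrac12us\,\dbar u\otimes V .$$
By the product rule, the right-hand side is $\frac1{12}\big(\Lich(u^3s)-u^3\Lich s\big)$. The claim follows, because $us_h=u^3s-12uv$.
\end{proof}

\begin{prop}\label{dichotomy}
One of the following holds:
\begin{itemize}
\item $s$ and $s_h$ are functions of $u$; or
\item $(M,J,g)$ is toric, with moment map $(u,k)$ in a suitable real basis of the Lie algebra of the torus, and
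\begin{equation}\label{affine}
s=4bk+S_1(u),\qquad us_h=-12ak+S_2(u)
\end{equation}
for constants $(a,b)\neq(0,0)$ and smooth functions $S_1,S_2$ on $(u_0,u_1)$.
\end{itemize}
\end{prop}
\begin{proof}
Applying $\dbar$ to Lemma \ref{identity} gives $\dbar u\wedge\Lich s=0$. The expression $\langle\dbar_Y\nabla s,Y'\rangle$ is symmetric in $Y$ and $Y'$. So, where $V\neq0$,
$$\Lich s=\phi\;\dbar u\otimes V$$
for a $\xi$-invariant complex function $\phi$. Applying $\dbar$ again gives $\dbar\phi\wedge\dbar u=0$. On a regular level of $u$, the function $\phi$ is thus holomorphic on each local quotient by $\xi$. It is therefore constant on that level, by the maximum principle.

This constant is real. Indeed, since $\xi s=0$,
$$\tfrac12\Theta^2\,\mathrm{Im}\,\phi=\nabla^2s(V,\xi)=-ds(JHV).$$
At a point where $\Theta$ attains its maximum on the level, $HV=\frac12\nabla\Theta$ is a real multiple of $V$, so the right-hand side vanishes.

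Now choose $S_1,S_2$ with $S_1''=\phi$ and $S_2''=u^3\phi$. Since $\Lich F(u)=F''\,\dbar u\otimes V$, the functions
$$k_1=s-S_1(u),\qquad k_2=us_h-S_2(u)$$
are Killing potentials on $\{u_0<u<u_1\}$. The complement of this set is a submanifold of real codimension at least $2$. The $1$-jet of a Killing field is parallel for a smooth connection, and so extends across such a submanifold. Thus $k_1$ and $k_2$ extend to Killing potentials on $M$.

The fields $J\nabla k_j$ preserve $g$ and $u$, hence $s$ and $s_h$, and hence $k_1$ and $k_2$. So $\xi$, $J\nabla k_1$ and $J\nabla k_2$ commute. They have a common zero, found by minimizing $u$, $k_1$ and $k_2$ in succession. The torus they generate therefore embeds in $U(2)$, and has dimension at most $2$. If $k_1$ and $k_2$ are both affine functions of $u$, the first alternative holds. Otherwise the torus is $2$-dimensional and acts in a Hamiltonian fashion, and the second alternative holds.
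\end{proof}

\section{The case of one Killing field}\label{one}

In this section we assume that $s$ and $s_h$ are functions of $u$. Then so is $v$, and (\ref{phiv}) shows that
$$\Phi V=p(u)V,\qquad \Phi|_{\D}=-p(u)I .$$
If $p\equiv0$, then $h$ is Einstein. We therefore suppose that $p\not\equiv0$.

Where $V\neq0$, the K\"ahler metric has the local form \cite{lebsd}
$$g=w\,du^2+w^{-1}\eta^2+E\,(dx^2+dy^2),\qquad w=1/\Theta,$$
where $w$ and $E$ are functions of $(u,x,y)$ satisfying
\begin{equation}\label{compat}
w_{xx}+w_{yy}+E_{uu}=0 .
\end{equation}
Here $g(HY,Y)=\frac12\Theta E_u/E$ for a unit vector $Y\in\D$, and $\Delta u=\Theta_u+\Theta E_u/E$. In particular,
$$\nu=\frac{E_u}{E}-\frac1u$$
is a well-defined function on $\{V\neq0\}$.

\begin{lem}\label{open}
There is an open interval of regular values of $u$ over which $\nu=w_x=w_y=0$.
\end{lem}
\begin{proof}
Choose an interval of regular values on which $p\neq0$. Apply both sides of (\ref{par}) to $V$. The left-hand side gives $(p-\Phi)HY$, which is $2p$ times the $\D$-component of $HY$. The right-hand side gives $p\Theta Y/u$. Hence $\nu=0$, and so $E_{uu}=0$. By (\ref{compat}), $w$ is then harmonic in $(x,y)$. The levels of $u$ are compact and connected, so $w$ is constant on each of them.
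\end{proof}

\begin{lem}\label{continuation}
The equations $\nu=w_x=w_y=0$ hold wherever $V\neq0$.
\end{lem}
\begin{proof}
Equation (\ref{compat}) and the definition of $v$ can be rewritten as
\begin{eqnarray*}
\nu_u&=&-E^{-1}(w_{xx}+w_{yy})-\nu^2-2\nu/u,\\
w_u&=&w\nu-w/u+2v(u)\,w^2/u .
\end{eqnarray*}
Put ${\bf f}=(\nu,w_x,w_y)$. Modulo linear combinations of the components of ${\bf f}$ with smooth coefficients, we thus have
$$\partial_u\nu\equiv-E^{-1}(\partial_xw_x+\partial_yw_y),\qquad \partial_uw_x\equiv w\,\partial_x\nu,\qquad \partial_uw_y\equiv w\,\partial_y\nu .$$
One more differentiation shows that, locally,
$$\left|{\bf f}_{uu}+wE^{-1}({\bf f}_{xx}+{\bf f}_{yy})\right|\leq C\,(|{\bf f}|+|d{\bf f}|).$$
Since $\{V\neq0\}$ is connected, the claim follows from Lemma \ref{open} and Aronszajn's unique continuation theorem \cite{aron}.
\end{proof}

\begin{prop}\label{first}
If $s$ and $s_h$ are functions of $u$, then $h$ is either Einstein or a reversed Calabi metric.
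\end{prop}
\begin{proof}
Suppose that $h$ is not Einstein. By Lemma \ref{continuation}, $\Theta$ is a function of $u$, and $\D$ is an eigenspace of $H$ with eigenvalue $\Theta/2u$. By continuity, $H$ is degenerate at every critical point of $u$. So every critical component is a complex curve, and is thus a local extremum. As the level sets are connected, the only critical components are the minimum $\Sigma$ and the maximum.

The flow of $\xi$ is therefore periodic. The resulting circle action is free near $\Sigma$, except on $\Sigma$ itself. Since the flow of $V$ commutes with it, the action is free wherever $V\neq0$. The flows of $V$ and $\xi$ now identify $M$ with a bundle ${\mathbb P}({\mathcal O}\oplus L)\to\Sigma$.

Because $\nu=0$, the tensor $u^{-1}E(dx^2+dy^2)$ is the pull-back of a metric $g_\Sigma$ on $\Sigma$. Closedness of the K\"ahler form $u\,\omega_\Sigma+du\wedge\eta$ gives $d\eta=\omega_\Sigma$, so $\deg L\neq0$. Finally,
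$$s=\frac{s_\Sigma-(u\Theta)''}{u}$$
is a function of $u$, so $g_\Sigma$ has constant curvature. Thus $g$ has the form (\ref{calabi}).
\end{proof}

\section{The case of two Killing fields}\label{two}

We now assume the second alternative of Proposition \ref{dichotomy}, and derive a contradiction. The image of $(u,k)$ is a convex polygon $P$ in the half-plane $u>0$. The smooth invariant functions on $M$ are the smooth functions on $P$, and the volume measure of $g$ pushes forward to a constant multiple of $du\,dk$.

Set
$$A(u)=a+\tfrac13bu^3 .$$
This function has at most one positive zero, and such a zero is simple. By (\ref{affine}), $v-Ak/u$ is a function of $u$. Equation (\ref{phiv}) therefore becomes
\begin{equation}\label{toric}
\Phi V=q(u)\,V+Au\,\nabla(k/u)
\end{equation}
for some smooth function $q$ on $(u_0,u_1)$. Replacing $k$ by $k-\kappa$ replaces $q$ by $q-A\kappa/u$.

An edge of $P$ on which $u$ is non-constant lies on a line $k=\kappa+cu$. We call $\kappa$ the {\em intercept} of the edge. Over the interior of the edge, $V\neq0$ and $\nabla\big((k-\kappa)/u\big)=0$. So $V$ is an eigenvector of $\Phi$ there, and
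\begin{equation}\label{edge}
m^2=(q-A\kappa/u)^2 .
\end{equation}
By Lemma \ref{parallel}, both sides are functions of $u$ alone.

\begin{lem}\label{constant}
Let $I\subset(u_0,u_1)$ be an open interval that contains neither a zero of $A$ nor the $u$-coordinate of a vertex of $P$. Then $uq/A$ is constant on $I$.
\end{lem}
\begin{proof}
Two edges lie over $I$. If their intercepts $\kappa_1$ and $\kappa_2$ differ, then (\ref{edge}) gives $uq/A=(\kappa_1+\kappa_2)/2$.

Suppose instead that the intercepts agree. After translating $k$, we may assume that both are zero. In the coordinates $u$ and $x=k/u$, the part of $P$ over $I$ is then a rectangle $I\times[x_1,x_2]$, and $m^2=q^2$. Applying $\Phi$ to (\ref{toric}), and also taking the squared norm of (\ref{toric}), we obtain
$$\Phi\nabla x=-q\nabla x,\qquad 2q\,g(V,\nabla x)+Au|\nabla x|^2=0 .$$
The second equation shows that $q$ has no zeros in $I$. Put
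$$B=u|\nabla x|^2,\qquad \beta=u^{-1}g(V,\nabla x),\qquad \chi(u)=-\frac{A}{2uq},$$
so that $\beta=\chi B$. We must show that $\chi$ is constant.

We first use the fact that $V$ commutes with $\nabla k=xV+u\nabla x$. Evaluating $[V,\nabla k]=0$ on $x$ gives
$$u^2\beta^2+\Theta B_u+u\beta B_x=u^2\beta\,(u\beta)_u+uB\beta_x .$$
Since $\beta B_x=B\beta_x$, this reduces to
\begin{equation}\label{commute}
\Theta B_u=u^3\beta\beta_u .
\end{equation}

Next, $\Phi\nabla k-x\,\Phi V=u\,\Phi\nabla x$ is a multiple of $\nabla x$. By (\ref{phif}), this implies
$$\tfrac12u\,\partial_u(\Delta k-x\Delta u)=\partial_u\big(g(V,\nabla k)-x\Theta\big)=\partial_u(u^2\beta),$$
where the derivatives are taken at fixed $x$. The volume measure is a multiple of $u\,du\,dx$, so
$$\Delta k-x\Delta u=u\Delta x+2u\beta=(u^2\beta)_u+B_x+2u\beta .$$
Combining the last two equations yields
\begin{equation}\label{eigen}
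u^2\beta_{uu}+4u\beta_u+B_{xu}=0 .
\end{equation}

We now expand in $\epsilon=x-x_j$ at each of the two edges. The Killing potential $k-x_ju$ has non-degenerate normal Hessian along the corresponding curve. Hence $B=c_j\epsilon+O(\epsilon^2)$, with $c_1>0>c_2$. Moreover, $\Theta_j=\Theta(u,x_j)$ is positive. To first order in $\epsilon$, equation (\ref{commute}) says that $c_j$ is independent of $u$. To second order, it says that
$$B_u=\frac{u^3c_j^2\chi\chi'}{\Theta_j}\,\epsilon^2+O(\epsilon^3).$$
The first-order term of (\ref{eigen}) is therefore
$$u^2\chi''+4u\chi'=-2u^3\chi\chi'\,\frac{c_j}{\Theta_j},\qquad j=1,2 .$$
The left-hand side does not depend on $j$, whereas $c_1/\Theta_1>0>c_2/\Theta_2$. Thus $\chi\chi'=0$, and $\chi$ is constant.
\end{proof}

\begin{prop}\label{second}
The second alternative of Proposition \ref{dichotomy} does not occur.
\end{prop}
\begin{proof}
Since $q$ is smooth and any zero of $A$ is simple, the constants in Lemma \ref{constant} agree on adjacent intervals. After translating $k$, we may therefore assume that $q\equiv0$. By (\ref{edge}), $u^2m^2/A^2$ is then piecewise constant. As $m^2$ is smooth, it equals a single constant $\kappa^2$. Thus every intercept is $\pm\kappa$.

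Taking norms in (\ref{toric}) now gives
$$|u\nabla k-kV|=|\kappa|\,|V|$$
on a dense set, and hence on all of $M$. Over the interior of an edge on which $u$ is constant, we would have $V=0$ and $\nabla k\neq0$. So there is no such edge, and every edge of $P$ lies on a line through one of the points $(0,\pm\kappa)$.

Adjacent edges meet where $u>0$, so they have different intercepts. The intercepts therefore alternate around $P$. At most two edge lines of a convex polygon pass through any given point. Hence $P$ is a quadrilateral, and each pair of opposite sides meets, when extended, on the line $u=0$. However, a smooth toric surface whose polygon has four edges is a Hirzebruch surface \cite[\S2.5]{fulton}, and its polygon has a pair of parallel sides. This is a contradiction.
\end{proof}

Theorem \ref{static} now follows. If $h$ is not K\"ahler, Propositions \ref{dichotomy}, \ref{first} and \ref{second} show that it is Einstein or reversed Calabi, and Proposition \ref{lebrun} identifies the Einstein metrics.

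\bigskip

To prove Theorem \ref{flow}, suppose first that $h_t(J\cdot,J\cdot)-h_t=o(t^2)$. Then $r$ and $\partial r/\partial t$ are $J$-invariant at $t=0$. Under the flow \cite{ham},
$$\frac{\partial r}{\partial t}=-D^*Dr+Q,$$
where $Q$ is the sum of a polynomial in $r$, $s_h$ and $h$, and a multiple of the action of the Weyl tensor on $\Phi$. On $\Lambda^+\otimes\Lambda^-$, this action is a multiple of $W_+\otimes I+I\otimes W_-$. It preserves $J\otimes\Lambda^-$, because Proposition \ref{gs} makes $J$ an eigenvector of $W_+$. So $Q$ is $J$-invariant, and hence so is $D^*Dr$. By Theorem \ref{static}, $h$ is on the list.

Conversely, K\"ahler metrics remain K\"ahler under the flow, and Einstein metrics are merely rescaled. If $h$ is a reversed Calabi metric, then $h_t$ remains K\"ahler with respect to $\check J$. Pull the ruled surface back to the universal cover of $\Sigma$. A rotation about any point of this cover lifts to an isometry which fixes the fiber over that point and rotates the planes $\D$ along it. These lifts remain isometries of $h_t$, by the uniqueness of complete Ricci flows of bounded curvature \cite{cz}. Hence $\D$ remains orthogonal to the fibers. Since $J=\check J$ on $\D$ and $J=-\check J$ on the fibers, $h_t$ is Hermitian with respect to $J$. This completes the proof of Theorem \ref{flow}.

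\begin{thebibliography}{99}

\bibitem{acg} {\sc V.~Apostolov, D.~M.~J. Calderbank, and P.~Gauduchon}, {\em Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler structures}, J. Reine Angew. Math., 721 (2016), pp.~109--147.

\bibitem{ag} {\sc V.~Apostolov and P.~Gauduchon}, {\em The Riemannian Goldberg--Sachs theorem}, Internat. J. Math., 8 (1997), pp.~421--439.

\bibitem{aron} {\sc N.~Aronszajn}, {\em A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl., 36 (1957), pp.~235--249.

\bibitem{atiyah} {\sc M.~F. Atiyah}, {\em Convexity and commuting Hamiltonians}, Bull. London Math. Soc., 14 (1982), pp.~1--15.

\bibitem{bv} {\sc N.~Berline and M.~Vergne}, {\em Z\'eros d'un champ de vecteurs et classes caract\'eristiques \'equivariantes}, Duke Math. J., 50 (1983), pp.~539--549.

\bibitem{calabi} {\sc E.~Calabi}, {\em Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. Math. Studies 102, Princeton Univ. Press, 1982, pp.~259--290.

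\bibitem{cd} {\sc G.~Catino and D.~Dameno}, {\em Conformal K\"ahler rigidity of Einstein four-manifolds}, e-print arXiv:2607.21538, 2026.

\bibitem{cz} {\sc B.-L. Chen and X.-P. Zhu}, {\em Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom., 74 (2006), pp.~119--154.

\bibitem{clw} {\sc X.~X. Chen, C.~LeBrun, and B.~Weber}, {\em On conformally K\"ahler, Einstein manifolds}, J. Amer. Math. Soc., 21 (2008), pp.~1137--1168.

\bibitem{farber} {\sc M.~Farber}, {\em Topology of Closed One-Forms}, Math. Surveys Monogr. 108, Amer. Math. Soc., 2004.

\bibitem{fulton} {\sc W.~Fulton}, {\em Introduction to Toric Varieties}, Ann. Math. Studies 131, Princeton Univ. Press, 1993.

\bibitem{ham} {\sc R.~S. Hamilton}, {\em Three-manifolds with positive Ricci curvature}, J. Differential Geom., 17 (1982), pp.~255--306.

\bibitem{lebsd} {\sc C.~LeBrun}, {\em Explicit self-dual metrics on $\CP_2\#\cdots\#\CP_2$}, J. Differential Geom., 34 (1991), pp.~223--253.

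\bibitem{leb} {\sc C.~LeBrun}, {\em On Einstein, Hermitian $4$-manifolds}, J. Differential Geom., 90 (2012), pp.~277--302.

\bibitem{lebem} {\sc C.~LeBrun}, {\em The Einstein--Maxwell equations, K\"ahler metrics, and Hermitian geometry}, J. Geom. Phys., 91 (2015), pp.~163--171.

\bibitem{lebbach} {\sc C.~LeBrun}, {\em Bach-flat K\"ahler surfaces}, J. Geom. Anal., 30 (2020), pp.~2491--2514.

\bibitem{lebdet} {\sc C.~LeBrun}, {\em Einstein manifolds, self-dual Weyl curvature, and conformally K\"ahler geometry}, Math. Res. Lett., 28 (2021), pp.~127--144.

\bibitem{li} {\sc M.~Li}, {\em Classification results for conformally K\"ahler gravitational instantons}, e-print arXiv:2310.13197, 2023.

\bibitem{page} {\sc D.~Page}, {\em A compact rotating gravitational instanton}, Phys. Lett., 79B (1978), pp.~235--238.

\bibitem{st} {\sc J.~Streets and G.~Tian}, {\em Hermitian curvature flow}, J. Eur. Math. Soc., 13 (2011), pp.~601--634.

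\bibitem{tw} {\sc V.~Tosatti and B.~Weinkove}, {\em On the evolution of a Hermitian metric by its Chern--Ricci form}, J. Differential Geom., 99 (2015), pp.~125--163.

\bibitem{wu} {\sc P.~Wu}, {\em Einstein four-manifolds with self-dual Weyl curvature of nonnegative determinant}, Int. Math. Res. Not. (2021), pp.~1043--1054.

\end{thebibliography}
\end{document}
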